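\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=4pt}
\allowdisplaybreaks[1]
\title{The minimax exponent for estimating a fractal Gaussian network from one graph}
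\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fractal Gaussian network is a geometric graph whose hidden vertex positions
are drawn from a Gaussian multiplicative chaos of parameter $\gamma$. We
determine the minimax exponent for estimating $\nu=\gamma^2/2$ from one such
graph in the plane. For a non-degenerate covariance with smooth remainder, the
optimal mean squared error at intensity $n$ is $n^{-\rho(\nu)+o(1)}$, where
$\rho(\nu)=1-\nu^2(8-\nu)/128$, for all $0<\nu<2$. The best previous bound was
$O(1/\log n)$. The estimator does not use the intensity, the connection radius,
or the covariance. The lower bound rules out the parametric rate at every
$\nu>0$. When the remainder is unknown and only assumed continuous and bounded,
the minimax risk has exact order $(\log n)^{-2}$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

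Ghosh, Balasubramanian and Yang \cite{FGN} defined fractal Gaussian networks by
building a random geometric graph on a Gaussian multiplicative chaos (GMC), and
they raised the problem of estimating the chaos parameter from the graph. Cai
\cite{Cai} showed that their edge statistic is inconsistent for $\gamma>1$. He
also showed that the median degree gives an estimator with mean squared error
$O(1/\log n)$ on compact subcritical ranges. We know of no faster estimator and
no lower bound. For a multifractal measure that is observed directly, comparing
two scales removes a logarithmic bias and gives polynomial rates
\cite{OssianderWaymire,LudenaSoulier}. In a graph, those scales must first be
read from the edges. Latent distances are recovered in
\cite{AriasCastro,Dani,HJM}, for sampling measures more regular than a GMC.

We find the optimal polynomial rate. Our estimator applies Richardson
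extrapolation to the lognormal scaling relation of the chaos \cite{BacryMuzy},
which is a higher-order form of the two-scale comparison. It removes the error
in the latent positions by Taylor expansion with sample splitting, as in
\cite{JiaoHan,KoltchinskiiLi}. The lower bound begins with the covariance
interpolation and count truncation of \cite[Section~5]{Cai}. To these we add
local moment matching, familiar from Gaussian mixtures \cite{WuYang}. Both
bounds use a decomposition of the field of the kind introduced in
\cite{JSW,AJJ}.

\subsection{The model and the covariance}
\label{subsec:model}

We work in the setting of \cite{Cai}. Put $D=(0,1)^2$, and let
$\mathcal K(B_0)$ be the class of covariances
\begin{equation}
 K(x,y)=\log\frac1{|x-y|}+g_0(x,y)\ge0,\qquad
 g_0\in C(\overline D\times\overline D),\qquad\norm{g_0}_\infty\le B_0,
 \label{eq:class}
\end{equation}
that extend to a log-correlated covariance near $\overline D$. For a centered
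Gaussian field $X$ with covariance $K$ and $0\le\gamma<2$, let $\mu$ be the GMC
$e^{\gamma X-\gamma^2\EE X^2/2}\dd x$ on $D$. Put $\nu=\gamma^2/2$ and
$M=\mu(D)$. Given $\mu$, the vertices form a Poisson process of intensity
$n\mu$. Pairs of vertices are joined independently with probability
\[
 k(x,y)=e^{-|x-y|^2/r^2},\qquad r=cn^{-1/2},
\]
where $0<c\le1$ is fixed. Only the unlabelled graph $G$ is observed, including
its isolated vertices. It has $N$ vertices, degrees $d_v$, and law $P_{\nu,n}$.
Expectations $\EE_{\nu,n}$ include the field.

We call $K\in\mathcal K(B_0)$ \emph{smooth and non-degenerate} if
\begin{equation}
 \begin{gathered}
 g_0\text{ is the restriction of a function in }C^\infty(\R^4),\\
 \langle f,Kf\rangle>0\text{ for every nonzero }f\in H^{-1}(\R^2)
 \text{ supported in }\overline D.
 \end{gathered}
 \label{eq:smooth}
\end{equation}
One example is the Dirichlet Gaussian free field on a disk containing
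$\overline D$. Another is the kernel
\begin{equation}
 K_*(x,y)=\int_1^\infty e^{-u^2|x-y|^2}\frac{\dd u}u
 \label{eq:star}
\end{equation}
of \cite{Cai}, which is of the type used in \cite{FGN}. It is non-degenerate
because its spectral density is positive.

\subsection{The minimax exponent}
\label{subsec:main}

Define
\begin{equation}
 \kappa=1-\frac\nu8,\qquad
 \rho(\nu)=1-\frac\nu2\kappa(1-\kappa)=1-\frac{\nu^2(8-\nu)}{128}.
 \label{eq:rho}
\end{equation}
The function $\rho$ decreases from $1$ to $13/16$ on $[0,2]$.

\begin{theorem}
\label{thm:main}
Assume \eqref{eq:smooth}, and fix $0<\underline\nu<\bar\nu<2$ and $\epsilon>0$.
\begin{enumerate}
\item There is a function $\widehat\nu$ of the graph, depending only on
$\bar\nu$ and $\epsilon$, such that
\begin{equation}
 \EE_{\nu,n}|\widehat\nu-\nu|^2\le Cn^{-\rho(\nu)+\epsilon},
 \qquad 0\le\nu\le\bar\nu.
 \label{eq:main-upper}
\end{equation}
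\item For $\underline\nu\le\nu\le\nu'\le\bar\nu$,
\begin{equation}
 d_{\TV}(P_{\nu,n},P_{\nu',n})
 \le C(\nu'-\nu)\,n^{\rho(\nu)/2+\epsilon}+\frac Cn.
 \label{eq:main-tv}
\end{equation}
\end{enumerate}
Here $C$ does not depend on $n\ge1$, $\nu$, or $\nu'$. Consequently, for all
$0\le\nu_0<\bar\nu$,
\begin{equation}
 \inf_{\widehat\nu}\sup_{\nu_0\le\nu\le\bar\nu}
 \EE_{\nu,n}|\widehat\nu-\nu|^2=n^{-\rho(\bar\nu)+o(1)},
 \label{eq:minimax}
\end{equation}
where the infimum includes estimators that use $n$, $c$, and $K$.
\end{theorem}

The exponent has the following informal explanation. A vertex of degree $d$ can
be located to precision $rd^{-1/2}$ and no better. A square of side $r$ holding
$d$ vertices therefore splits into $d$ distinguishable cells. Because the
measure is multifractal, only about $d^\kappa$ of them are occupied. Each
occupied cell carries about one unit of information on $\nu$, and the sum of
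$d^\kappa$ over all squares of side $r$ has order $n^\rho$. We do not determine
the factor $n^{o(1)}$ in \eqref{eq:minimax}, and the estimator is not designed
to be computationally efficient.

\subsection{Continuous remainders}
\label{subsec:rough}

The bound $O(1/\log n)$ in \cite[Theorem~1.1]{Cai} assumes only
\eqref{eq:class}. We also find the optimal rate on that class. Let $\Pi$ denote
projection onto an interval, and set
\begin{equation}
 p=\min\Bigl\{\frac13,\frac{2-\bar\nu}{2\bar\nu}\Bigr\},\quad
 T_p=\sum_v(1+d_v)^{-p},\quad
 \widetilde\nu=\Pi_{[0,\bar\nu]}\frac2{p(1-p)}
 \Bigl(1-\frac{\log(T_p\vee1)}{\log(N\vee2)}\Bigr).
 \label{eq:rough-estimator}
\end{equation}

\begin{theorem}
\label{thm:rough}
For $0<\bar\nu<2$ there is $C=C(B_0,c,\bar\nu)$ such that, for $n\ge e$,
\begin{equation}
 \sup_{K\in\mathcal K(B_0)}\sup_{0\le\nu\le\bar\nu}
 \EE_{\nu,n}|\widetilde\nu-\nu|^2\le\frac C{(\log n)^2}.
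 \label{eq:rough-upper}
\end{equation}
If $B_0\ge1$ and $n$ is large, the same supremum is at least
$C^{-1}(\log n)^{-2}$ for every estimator that does not use $K$.
\end{theorem}

Thus a polynomial rate for an unknown covariance needs some regularity beyond
\eqref{eq:class}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $n$ is large and estimates are uniform in $\nu$ over the stated
range. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. An
event has \emph{overwhelming probability} if its complement has negligible
probability. In a factor $n^{C\eta}$, the constant $C$ does not depend on $\eta$.

\subsection{Gaussian multiplicative chaos}

Put $\zeta(q)=(2+\nu)q-\nu q^2$. Then \eqref{eq:rho} gives
\begin{equation}
 n^\kappa r^{\zeta(\kappa)-2}\asymp n^\rho,\qquad
 \zeta(\tfrac12)-2=1-2\kappa,\qquad 0<\zeta(\kappa)\le2.
 \label{eq:exponents}
\end{equation}

\begin{proposition}
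\label{prop:gmc}
Let $K\in\mathcal K(B_0)$ and $0\le\nu\le\bar\nu<2$.
\begin{enumerate}
\item For real $q<2/\bar\nu$ and a square $Q\subset D$ of side $\sigma$,
$\EE\mu(Q)^q\le C(B_0,\bar\nu,q)\,\sigma^{\zeta(q)}$.
\item If two chaos measures have the same mean and their exponents have
pointwise ordered covariances, then the expectations of a convex function of
the total mass are ordered in the same way.
\item For $\Psi\ge0$,
$\EE\int\Psi(x,\mu)\mu(\dd x)=\int\EE\Psi(x,e^{\gamma^2K(x,\cdot)}\mu)\dd x$.
\end{enumerate}
\end{proposition}
\noindent\emph{Source.} Part (ii) is Kahane's inequality
\cite[Theorem~2.1]{RhodesVargas}. Part (i) follows from it and
\cite[Theorems~2.11--2.12]{RhodesVargas} by rescaling, as in
\cite[Lemma~3.4]{Cai}. Part (iii) is Girsanov's formula; see \cite{Berestycki}.

\subsection{Decomposition into scales}

For the rest of this section assume \eqref{eq:smooth}. Fix an integer
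$m_0\ge4$, as large as later arguments require. Choose a radial $\phi\ge0$ of
class $C^{m_0}$, supported in $B(0,1/2)$, with $\int\phi^2=1$ and
$\widehat\phi(\xi)\ge C^{-1}(1+|\xi|^2)^{-m_0-2}$. The product of a Bessel
kernel and a smooth nonnegative positive definite cutoff has these properties.
Put
\[
 \Phi=\phi*\phi,\qquad K_{s,t}(z)=\int_s^t\Phi(z/u)\frac{\dd u}u.
\]
Then $K_{s,t}(z)\le\log_+(t/|z|)$, and $K_{0,t}(z)+\log|z|$ is of class
$C^{2m_0}$. The next lemma is a variant of \cite[Theorem~B]{JSW} and
\cite[Theorem~4.5]{AJJ} with a smoother remainder.

\begin{lemma}
\label{lem:decomposition}
For some $0<s_0\le1$, the kernel $K_Z(x,y)=K(x,y)-K_{0,s_0}(x-y)$ is a
covariance on $\overline D$. Moreover
$\widehat K_{0,s_0}(\xi)\ge C^{-1}(1+|\xi|^2)^{-1}$.
\end{lemma}

\begin{proof}
We have $\widehat K_{0,s}(\xi)=|\xi|^{-2}\int_0^{s|\xi|}v\widehat\Phi(v)\dd v$
and $\int_0^\infty v\widehat\Phi(v)\dd v=2\pi$. This gives the second claim.
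Define $L$ by $\widehat L=2\pi/(1\vee|\xi|^2)$, so that $B=K-L$ is smooth. The
quadratic forms $Q_s=L-K_{0,s}$ increase to $L$ as $s\downarrow0$. By the lower
bound on $\widehat\phi$, for all small $s$ they dominate a fixed multiple of
$\norm\cdot_{H^{-m'}}^2$, for some $m'$.

If the first claim fails, there are $s_i\downarrow0$ and $f_i\in C_c^\infty(D)$
with $Q_{s_i}(f_i)=1$ and $B(f_i)<-1$. A subsequence converges weakly in
$H^{-m'}$ to some $f$ supported in $\overline D$, and the Fourier transforms
converge pointwise. Smoothness of $B$ gives $B(f)\le-1$, and Fatou's lemma gives
$L(f)\le1$. Hence $0\ne f\in H^{-1}$ and $\langle f,Kf\rangle\le0$, contrary to
\eqref{eq:smooth}.
\end{proof}

We may therefore write $X=Z+X_{0,s_0}$. Here $Z$ has covariance $K_Z$, the field
$X_{s,t}$ has covariance $K_{s,t}$, and $Z$ and the fields of disjoint scale
intervals are independent. Let $\mu^s$ be the chaos of $X_{0,s}$, and put
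\[
 X_s=Z+X_{s,s_0},\qquad \Lambda_s=e^{\gamma X_s-\nu\EE X_s^2},
 \qquad\text{so that}\qquad \mu=\Lambda_s\mu^s\ \text{ on }D.
\]
The measure $\mu^s$ is independent of $X_s$ and is a rescaled copy of $\mu^1$.
Its restrictions to sets at distance at least $s$ are independent.

\begin{lemma}
\label{lem:regular}
Fix $A,\epsilon,a>0$, and let $n^{-A}\le s\le s_0$. With overwhelming
probability,
\begin{equation}
 \sup_D|\nabla^i\log\Lambda_s|\le s^{-i}(\log n)^{2/3},\qquad1\le i\le m_0-2,
 \label{eq:gradient}
\end{equation}
and $\mu^s(Q)\ge n^{-\epsilon}s^2$ for every square $Q\subset D$ of side $as$.
\end{lemma}

\begin{proof}
For $1\le i\le m_0$, the field $s^i\nabla^iX_s$ has bounded variance. Sobolev
embedding on squares of side $s$, Gaussian concentration, and a union bound give
\eqref{eq:gradient}. The second claim follows from the negative moments in
Proposition~\ref{prop:gmc}(i) and a union bound over a grid of mesh $as/3$.
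\end{proof}

\subsection{Occupied cells in dense regions}

The next two lemmas make the count in Section~\ref{subsec:main} precise.

\begin{lemma}
\label{lem:count}
For $x\in\overline D$, $d>0$, $r\le s\le s_0$, and $0<\sigma\le s$,
\[
 \EE\bigl[\min\{1,n\mu(B(x,\sigma))\}\,\one\{n\mu(B(x,s))\ge d\}\bigr]
 \le C\sigma^2n^\rho\Bigl(\frac{s^2}{d\sigma^2}\Bigr)^{\kappa-1/2}.
\]
\end{lemma}

\begin{proof}
Write $\mu_t=\mu(B(x,t))$. The left side is at most
$n^\kappa d^{1/2-\kappa}\EE[\mu_\sigma^{1/2}\mu_s^{\kappa-1/2}]$. By
\eqref{eq:exponents} it suffices to prove
\begin{equation}
 \EE[\mu_\sigma^{1/2}\mu_s^{\kappa-1/2}]
 \le Cs^{\zeta(\kappa)}(\sigma/s)^{\zeta(1/2)}.
 \label{eq:mixed}
\end{equation}
Put $a=\sigma^2\Lambda_\sigma(x)$, $b=s^2\Lambda_s(x)$, and
$Y=b^\kappa(a/b)^{1/2}$. Since $b$ and $a/b$ are independent lognormal
variables, $\EE Y$ has the order of the right side of \eqref{eq:mixed}. Since
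$\kappa\le1$,
\[
 \mu_\sigma^{1/2}\mu_s^{\kappa-1/2}\le Y(1+\mu_\sigma/a+\mu_s/b).
\]
Conditioning on the scales above $\sigma$ replaces $\mu$ on the right by
$\Lambda_\sigma\dd y$. For $t\in\{\sigma,s\}$ and $|y-x|\le t$, the variable
$\log\Lambda_t(y)-\log\Lambda_t(x)$ has bounded mean, bounded variance, and
bounded covariance with $\log a$ and $\log b$. Hence
$\EE[Y\mu_\sigma/a]\le C\EE Y$. Separating the scales above and below $s$ also
gives
\[
 \EE[Y\mu_s/b]\le C\EE Y\,s^{-2}\int_{B(x,s)}e^{\nu K_{\sigma,s}(y-x)}\dd y
 \le C\EE Y,
\]
because the integrand is at most $(s/|y-x|)^\nu$ and $\nu<2$.
\end{proof}

\begin{lemma}
\label{lem:thick}
Fix $A,\epsilon>0$. Let $n^{-A}\le R\le s\le r$ and $t_1,t_2\in[0,2]$. With
probability at least $1-Cn^{-2}$, the set of $x\in[1/4,3/4]^2$ with
\[
 |X_s(x)-t_1\log(1/s)|\le\epsilon\log n,\qquad
 |X_{R,s}(x)-t_2\log(s/R)|\le\epsilon\log n
\]
has area at least $n^{-\epsilon}s^{t_1^2/2}(R/s)^{t_2^2/2}$.
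\end{lemma}

\begin{proof}
Let $s_1=n^{-\tau}$ with $\tau$ small. With probability at least $1-n^{-2}$ we
have $\sup_D|X_{s_1}|\le C\sqrt\tau\log n$. Divide $[s,s_1]$ and $[R,s]$ by
boundedly many scales $s_1\ge s_2\ge\cdots$ with $s_{i+1}/s_i\ge n^{-\tau/2}$.
Use $t=t_1$ above $s$ and $t=t_2$ below $s$. Starting from $E_1=[1/4,3/4]^2$,
put
\[
 E_{i+1}=\{x\in E_i:|X_{s_{i+1},s_i}(x)-t\log(s_i/s_{i+1})|\le1\}.
\]
A point survives step $i$ with probability
$p_i\ge n^{-o(1)}(s_{i+1}/s_i)^{t^2/2}$.

Given $E_i$, the area $|E_{i+1}|$ is a sum, over grid squares of side $s_i$, of
variables in $[0,s_i^2]$. These split into four families, each consisting of
independent variables. Chernoff's bound for the family of largest mean gives
\[
 \PP\bigl(|E_{i+1}|<p_i|E_i|/8\bigm|E_i\bigr)
 \le\exp\{-p_i|E_i|/(32s_i^2)\}.
\]
Since $t\le2$, induction gives $|E_i|\ge n^{-o(1)}(s_i/s_1)^2$ and hence
$p_i|E_i|/s_i^2\ge n^{\tau-o(1)}$. Every step therefore succeeds with
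overwhelming probability. For small $\tau$, the last set has the stated
properties.
\end{proof}

\section{Estimating equations for the latent measure}
\label{sec:latent}

This section constructs functionals of $\mu$ that determine $\nu$ to the
required accuracy. Section~\ref{sec:graph} estimates them from the graph. Both
sections assume \eqref{eq:smooth}.

\subsection{Local functionals}

Fix $0<\nu_1<\bar\nu$ and $0<\eta<1/100$, and let $\nu\in[\nu_1,\bar\nu]$. A
number $\eta'\le\eta/100$ and integers $J,J_1,k_0$ will be chosen in terms of
$\nu_1$ and $\eta$. Put $n'=n/k_0$ and $\lambda=n'\mu$. For a degree level
$d\in[n^{\nu_1/40},n^6]$, set
\begin{equation}
 \delta=d^{-\eta'},\qquad\ell=rd^{-1/2+2\eta},\qquad R=\ell d^\eta,
 \qquad h=d^\eta.
 \label{eq:scales}
\end{equation}
Let $\chi(t)=e^{-1/(1-t^2)}\one\{|t|<1\}$ and $\chi_a(t)=\chi(4J_1(t-1)-4a+2)$
for $1\le a\le J_1$. The $\chi_a$ have disjoint supports in $(1,2)$. Fix a
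smooth nondecreasing $f$ with $f=0$ on $(-\infty,1]$ and $f=1$ on $[2,\infty)$.
Define
\begin{gather*}
 \lambda_t(x)=\int\chi\Bigl(\frac{|y-x|^2}{t^2}\Bigr)\lambda(\dd y),\qquad
 \lambda^{(a)}(x)=\int\chi_a\Bigl(\frac{|y-x|}{\delta r}\Bigr)\lambda(\dd y),\\
 w(x)=\prod_{a=1}^{J_1}f\bigl(\lambda^{(a)}(x)/d\bigr).
\end{gather*}
The weight $w(x)$ selects dense regions without using the measure inside
$B(x,\delta r)$.

With $\mathcal N$ standard normal and $\beta$ its density, put
\[
 \varphi(y)=\EE\min\{1,e^{-y-\mathcal N}\},\qquad
 P_t^\theta\psi(y)=\EE\psi\bigl(y-(2-\theta)t+\sqrt{2\theta t}\,\mathcal N\bigr).
\]
Then $\varphi'+\varphi''=-\beta$ and
$\partial_\theta P_t^\theta\psi=tP_t^\theta(\psi'+\psi'')$. In particular
\begin{equation}
 \partial_\theta P_t^\theta\varphi=-tP_t^\theta\beta.
 \label{eq:monotone}
\end{equation}
Let $1\le j\le J+1$ and $\theta\in[0,4]$, and let $\psi$ be
$P_{\log j}^\theta\varphi$ or its $\theta$-derivative. The function
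$t\mapsto\psi(\log t)$, continued as a constant to $t\le0$, is smooth, and
\begin{equation}
 |\partial_t^i\psi(\log t)|\le C_i(1+t_+)^{-1-i},\qquad i\ge0.
 \label{eq:admissible}
\end{equation}

Let $D_R=\{x\in D:\dist(x,\partial D)\ge R\}$. Write $\EE^x$ for expectation
over $\mu^R$, with $X_R$ fixed and with $\mu^R$ replaced by
$e^{\gamma^2K_{0,R}(\cdot-x)}\mu^R$. Define
\begin{equation}
 \xi(x)=\psi\Bigl(\log\frac{\lambda_{j\ell}(x)}h\Bigr),\qquad
 I=\int_Dw\xi\dd\lambda,\qquad
 \bar I=n'\int_{D_R}w(x)\,\EE^x[\xi(x)]\,\Lambda_R(x)\dd x.
 \label{eq:functional}
\end{equation}
For $\psi=P_{\log j}^\theta\varphi$ we write $I_j(\theta)$ and
$\bar I_j(\theta)$.

By \eqref{eq:admissible}, $|\xi|\le Ce$ and $|w\xi|\le C\mathcal E$, where
\[
 e(x)=\min\{1,h/\lambda_\ell(x)\},\qquad
 \mathcal E(x)=e(x)\one\{\lambda^{(1)}(x)\ge d/2\}.
\]
On a square $Q$ of side $\ell/2$ we have $\lambda_\ell\ge C^{-1}\lambda(Q)$,
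and so $\int_Qe\dd\lambda\le Ch\min\{1,\lambda(Q)\}$. Summing, and using
Lemma~\ref{lem:count} with $s=r$, gives for every square $Q$ of side $t\ge\ell$
\begin{equation}
 \int_Qe\dd\lambda\le Ch(t/\ell)^2,\qquad
 \EE\int_Q\mathcal E\dd\lambda\le Cht^2n^\rho.
 \label{eq:envelope}
\end{equation}

\subsection{Fluctuations of the fine field}

\begin{lemma}
\label{lem:fluctuation}
$\EE(I-\bar I)^2\le Cn^{\rho+C\eta}$.
\end{lemma}

\begin{proof}
By \eqref{eq:envelope}, $\int_{D\setminus D_R}\mathcal E\dd\lambda$ is at most
$ChR/\ell^2$ and has mean at most $ChRn^\rho$. Its second moment is thus at
most $Cd^{4\eta}n^\rho$.

On $D_R$ put $\Gamma=\xi\lambda-\EE[\xi\lambda\mid X_R]$. By
Proposition~\ref{prop:gmc}(iii), it remains to bound $\sum_QI_Q$, where
$I_Q=\int_Qw\dd\Gamma$ and $Q$ runs over a grid of side $R$. By
\eqref{eq:envelope}, $|\Gamma|(Q)\le Cd^{3\eta}$. Let $Q^+$ be the
$3R$-neighborhood of $Q$. Given $X_R$, the restriction $\Gamma|_Q$ is centered
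and independent of $\mu^R$ outside $Q^+$. In contrast, $w|_Q$ depends only on
$\mu^R$ outside $Q^+$, since $R\ll\delta r$.

Let $w^{Q'}$ be the weight computed after deleting the mass in $Q'^+$. If
$\dist(Q,Q')>6R$, these independence properties give
$\EE[I_{Q'}\int_Qw^{Q'}\dd\Gamma]=0$. Therefore
\[
 |\EE I_QI_{Q'}|\le Cd^{3\eta}\,\EE\int_Q|w-w^{Q'}|\dd|\Gamma|.
\]
We have $0\le f(t)-f(t-t')\le Ct'/t$ for $0\le t'\le t$, and the sets $Q'^+$
have bounded overlap. Hence
$\sum_{Q'}|w-w^{Q'}|\le C\one\{\lambda^{(1)}\ge d\}$. For the boundedly many
$Q'$ within distance $6R$ of $Q$, use $|I_{Q'}|\le Cd^{3\eta}$. Altogether,
\[
 \EE\Bigl(\sum_QI_Q\Bigr)^2
 \le Cd^{3\eta}\,\EE\int\one\{\lambda^{(1)}\ge d\}\dd|\Gamma|
 \le Cd^{3\eta}\,\EE\int\mathcal E\dd\lambda.
\]
The last step again uses conditional independence given $X_R$. Now apply
\eqref{eq:envelope}.
\end{proof}

\subsection{Differences across scales}

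For $x\in D_R$ and $1\le s\le J+1$, put
\[
 u_\psi(s,\theta)=\EE^x\bigl[P_{\log s}^\theta\psi
 \bigl(\log(\lambda_{s\ell}(x)/h)\bigr)\bigr],\qquad B_x=u_\beta(1,\nu).
\]
Under exact scale invariance, $u_\psi(s,\nu)$ would not depend on $s$. In our
model it varies slowly enough for a high-order difference to remove the
dependence.

\begin{lemma}
\label{lem:scale}
Assume \eqref{eq:gradient} at scale $R$, with $m_0\ge J+2$. Then
\[
 \Bigl|\sum_{j=0}^J(-1)^j\binom Jju_\varphi(j+1,\nu)\Bigr|
 \le C(d^{-\eta}\log n)^J,\qquad
 |u_\beta(s,\nu)-B_x|\le d^{-\eta/2}B_x+n^{-4}.
\]
\end{lemma}

\begin{proof}
Substitute $y=x+s\ell z$, and put $t=\log s$. The operator $P_t^\nu$ multiplies
the mass by $s^{-2}e^{\gamma^2t}e^{\gamma\sqrt t\mathcal N-\gamma^2t/2}$. This
cancels the Jacobian factor $s^2$ and adds $t$ to the covariance. Thus
$u_\psi(s,\nu)=\EE\psi(\log\mathcal M_s)$, where
\[
 \mathcal M_s=\int\chi(|z|^2)e^{a_s(z)}\widetilde\mu_s(\dd z),\qquad
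 a_s(z)=\log\frac{n'\ell^2\Lambda_R(x+s\ell z)}h+\gamma^2\Gamma_s(z).
\]
Here $\widetilde\mu_s$ is the chaos of a field with covariance $\Gamma_s(z-z')$,
and $\Gamma_s(z)=K_{0,R/(s\ell)}(z)+\log s$. We have
$\partial_s\Gamma_s(z)=\{1-\Phi(s\ell z/R)\}/s$. Together with
\eqref{eq:gradient}, this gives
\begin{equation}
 \sup_{|z|\le2}|\partial_s^i\Gamma_s(z)|+\sup_{|z|\le1}|\partial_s^ia_s(z)|
 \le C(d^{-\eta}\log n)^i,\qquad1\le i\le J.
 \label{eq:slow}
\end{equation}

Replace $K_{0,R/(s\ell)}$ by $K_{\tau,R/(s\ell)}$, which leaves
\eqref{eq:slow} unchanged. For a function $A_s(z_1,\ldots,z_q)$, let
$\langle A_s\rangle$ be its integral against the $q$-fold product of the
probability measure $\chi e^{a_s}\widetilde\mu_s/\mathcal M_s$. By Gaussian
interpolation, the $s$-derivative of
$\EE[\psi(\log\mathcal M_s)\langle A_s\rangle]$ is a bounded linear combination
of terms $\EE[\psi^{(l)}(\log\mathcal M_s)\langle A'\rangle]$ with $l\le2$. Each
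$A'$ has at most $q+2$ variables and is one of
\[
 \partial_sA_s,\qquad A_s\,\partial_sa_s(z_i),\qquad
 A_s\,\partial_s\Gamma_s(z_i-z_j).
\]
Starting from $A_s=1$ and using \eqref{eq:slow}, we obtain
\[
 |\partial_s^iu_\psi(s,\nu)|\le C(d^{-\eta}\log n)^i
 \sum_{l\le2i}u_{|\psi^{(l)}|}(s,\nu).
\]
The choice $\psi=\varphi$, $i=J$ gives the first claim. For the second, take
$\psi=\beta$ and $i=1$, use $|\beta'|+|\beta''|\le C\beta\log n+n^{-5}$, and
apply Gronwall's inequality.

Both claims pass to the limit $\tau\downarrow0$, because $\mathcal M_s$
converges in probability. Indeed, the chaos converges away from $z=0$. For small
$q>0$, the contribution of $|z|\le t$ has $q$th moment $O(t^{\zeta(q)-2\nu q})$
uniformly in $\tau$, and this exponent is positive.
\end{proof}

Choose $J$ so that the first bound in Lemma~\ref{lem:scale} is at most
$n^{-4}$. Put $\omega=\min\{\nu_1,(\log d)^{-2}\}$. For $i\in\{1,J\}$ define
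\begin{equation}
 S_i(\theta)=\sum_{j=0}^i(-1)^j\binom ijI_{j+1}(\theta),\qquad
 \mathcal C_d(\theta)=|S_J(\theta)|+S_1(\theta-\omega)_++S_1(\theta+\omega)_-.
 \label{eq:contrast}
\end{equation}
Define $\bar S_i$ and $\bar{\mathcal C}_d$ in the same way from the $\bar I_j$,
and put
\[
 \Sigma_d=n'\int_{D_R}w(x)B_x\Lambda_R(x)\dd x.
\]

\begin{lemma}
\label{lem:contrast}
Assume \eqref{eq:gradient} at scale $R$ and $\int_D\Lambda_R\le n^2$. Then
\[
 \bar{\mathcal C}_d(\nu)\le C,\qquad
 \bar{\mathcal C}_d(\theta)\ge C^{-1}\omega|\theta-\nu|\Sigma_d-C
 \quad(\nu_1\le\theta\le\bar\nu).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:scale} gives $|\bar S_J(\nu)|\le1$ and
$|\bar S_1(\nu)|\le d^{-\eta/2}\Sigma_d+1$. The bound on $\beta'$ and $\beta''$
also gives $|\partial_\theta u_\beta|\le Cu_\beta\log n+Cn^{-5}$. Since
$\omega\log n\to0$, it follows that $u_\beta(s,\theta)=(1+o(1))B_x+O(n^{-4})$
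for $|\theta-\nu|\le2\omega$. On this interval, \eqref{eq:monotone} yields
\[
 \bar S_i'(\theta)=(c_i+o(1))\Sigma_d+O(1),
\]
where
\[
 c_i=-\sum_{j=0}^i(-1)^j\binom ij\log(j+1)
 =\int_0^\infty(1-e^{-t})^ie^{-t}\frac{\dd t}t>0.
\]
The case $i=J$ proves the lower bound for $|\theta-\nu|\le2\omega$. The case
$i=1$ gives $\pm\bar S_1(\nu\pm\omega)\ge C^{-1}\omega\Sigma_d-C$, which proves
$\bar{\mathcal C}_d(\nu)\le C$. By \eqref{eq:monotone}, $\bar S_1$ is
nondecreasing on all of $[0,4]$. The same inequality therefore proves the lower
bound for $|\theta-\nu|>2\omega$.
\end{proof}

\subsection{The informative degree level}

Put $d_*=n^{\nu(\kappa-1/2)}$, so that $n^{\nu/4}\le d_*\le n^{1/2}$. Let $d$
be the largest power of two not exceeding $d_*^{1-\eta}$.

\begin{lemma}
\label{lem:signal}
With probability at least $1-Cn^{-2}$, we have $\Sigma_d\ge n^{\rho-C\eta}$ and
$\max_vd_v\ge n^{\nu/5}$.
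\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:thick} with $s=\delta r$, $t_1=\kappa\gamma$,
$t_2=\gamma/2$, and $\epsilon$ much smaller than $\eta\nu_1$. Apply
Lemma~\ref{lem:regular} at scales $s$ and $R$. We obtain a set $E$ with
\[
 |E|\ge n^{-C\eta}n^{-\kappa^2\nu/2}d_*^{-\nu/8},
\]
on which $\Lambda_s$ and $\Lambda_R$ both lie between $d_*^{1-\eta/4}$ and
$d_*^{1+\eta/4}$. For $x\in E$, Lemma~\ref{lem:regular} gives
$\lambda^{(a)}(x)\ge n^{-2\epsilon}\delta^2\Lambda_s(x)\ge2d$, so $w(x)=1$. In
particular, some ball of radius $r$ has intensity at least $2d$. This gives the
degree bound.

To bound $B_x$, put $T=\log(R/\ell)=\eta\log d$ and $W=X_{\ell,R}(x)$. Then $W$
has law $N(0,T)$. On $B(x,\ell)$ we have $K_{\ell,R}(y-x)=T+O(1)$. The residual
$X_{\ell,R}(y)-WK_{\ell,R}(y-x)/T$ is independent of $W$, and its supremum on
this ball is tight. Hence there is an event of probability at least $1/2$,
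independent of $W$, on which the mass under $\EE^x$ satisfies
\[
 \log\frac{\lambda_\ell(x)}h
 =\log\frac{n'\ell^2\Lambda_R(x)}h+\gamma W+\nu T+O(1+|W|/T).
\]
For $x\in E$ the first term on the right is $O(T)$. The left side is therefore
bounded when $W$ lies in a certain unit interval within distance $CT$ of zero.
It follows that $B_x\ge C^{-1}e^{-CT}\ge n^{-C\eta}$. Finally,
\[
 \Sigma_d\ge n^{1-C\eta}d_*|E|\ge n^{1-\kappa^2\nu/2-C\eta}d_*^\kappa
 =n^{\rho-C\eta}.\qedhere
\]
\end{proof}

\section{Estimation from the graph}
\label{sec:graph}

Split the vertices at random into $k_0$ classes, and order them by independent
uniform labels. Given $\mu$, the classes are independent Poisson processes of
intensity $\lambda$. We take $k_0$ to be the number of classes used below. This
randomization can be averaged out at the end without increasing the risk.

\subsection{Dense neighborhoods}

Let $\mathcal A_d$ be the event that $\lambda(D)\le n^3$ and
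\begin{equation}
 \lambda(B(y,\delta^3r))\ge d^{1-\eta}
 \quad\text{whenever }x,y\in D,\ w(x)>0,\ |x-y|\le2r.
 \label{eq:rich}
\end{equation}

\begin{lemma}
\label{lem:rich}
If $J_1$ is large and $\eta'$ is small, then $\PP(\mathcal A_d^c)\le Cn^{-2}$.
\end{lemma}

\begin{proof}
Markov's inequality controls $\lambda(D)$. Put $s=\delta^3r$, and take an
$s$-net of $D$ with at most $n^2$ points. Around a net point, consider the
$s$-neighborhoods of the $J_1$ annuli that define $w$. Their $\mu^s$-masses are
independent and have means at most $r^2$. They all exceed $d^{\eta/4}r^2$ with
probability at most $d^{-J_1\eta/4}\le n^{-5}$. Outside these events, $w(x)>0$
implies
\[
 n'r^2\sup_{B(x,r)\cap D}\Lambda_s\ge d^{1-\eta/4}.
\]
For $|y-y'|\le6r$, the variable $\log\Lambda_s(y)-\log\Lambda_s(y')$ has bounded
mean and variance at most $24\eta'\log d+C$. If $\eta'$ is small, it exceeds
$(\eta/5)\log d$ with probability at most $n^{-7}$. Take a union bound over
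pairs of net points and use Lemma~\ref{lem:regular}. This gives
$\lambda(B(y,s))\ge d^{1-\eta/2}\delta^6n^{-\epsilon}\ge d^{1-\eta}$ in
\eqref{eq:rich}.
\end{proof}

Until the end of Section~\ref{subsec:plug}, we condition on a measure $\lambda$
in $\mathcal A_d$ and measure lengths in units of $r$. All scales in
\eqref{eq:scales} are then functions of $d$ alone. Put
$m=\lfloor d^{1-2\eta}\rfloor$.

\subsection{Coarse positions}

Reserve three classes, called the beacon, check, and root classes. Let
$\mathcal G$ be generated by their positions, labels, and mutual edges. The next
lemma declares some roots \emph{active} and gives each active root three
\emph{clusters}, numbered $0,1,2$. Whether a further vertex belongs to a cluster
is decided by its edges to the beacon class.

\begin{lemma}
\label{lem:coarse}
This can be done from the graph so that the following hold with overwhelming
probability.
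\begin{enumerate}
\item Every root at a position $x$ with $w(x)>0$ is active.
\item For an active root at $x$ there are points $b_0,b_1,b_2$, at mutual
distances $1+O(\delta)$, with $|x-b_0|\le1.5\delta$. Given $\mathcal G$, a
further vertex at $y$ joins cluster $a$ with overwhelming probability if
$|y-b_a|\le3.5\delta$, and with negligible probability if $|y-b_a|\ge5\delta$.
\item Given $\mathcal G$, each of these clusters has mean size at least $2m$ in
every further class.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varepsilon=\delta^3$ and $q=\lceil\varepsilon^{-5}\rceil$. For
$q$-element sets $S,S'$ in the beacon class, let $\mathsf e(S,S')$ be the
fraction of adjacent pairs in $S\times S'$, counting each vertex as adjacent to
itself. Given the positions, it deviates from the average of $k$ over
$S\times S'$ by more than $\varepsilon^2$ with probability at most
$2e^{-q^2\varepsilon^4/2}$. There are at most $N^{2q}$ pairs of sets, and
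$q\varepsilon^4\ge\varepsilon^{-1}$. So with overwhelming probability no such
deviation occurs.

Call $S$ \emph{tight} if $\mathsf e(S,S)\ge1-5\varepsilon^2$. Every set in a
ball of radius $\varepsilon$ is tight. Conversely, a tight set contains a point
$b_S$ such that the average of $1-k(b_S,y)$ over $y\in S$ is at most
$6\varepsilon^2$. The average of $1\wedge|y-b_S|$ is then $O(\varepsilon)$.
Hence, for tight sets and an absolute constant $C_0$,
\[
 |\mathsf e(S,S')-k(b_S,b_{S'})|\le C_0\varepsilon.
\]
Choose a maximal family of tight sets with $\mathsf e(S,S')<1-C_0\varepsilon$
for distinct members, and call its members \emph{beacons}. Their points $b_S$
are distinct, so there are at most $N$ beacons. Each tight set $S'$ has a beacon
$S$ with $|b_S-b_{S'}|\le C\sqrt\varepsilon$.

For a vertex at $y$ in another class, Hoeffding's inequality shows that the
fraction of $S$ adjacent to it is $k(y,b_S)+O(\varepsilon)$, with overwhelming
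probability. Inverting $k$ estimates $3\wedge|y-b_S|$ and
$3\wedge|b_S-b_{S'}|$ with error $O(\sqrt\varepsilon)=o(\delta)$. The cluster of
$S$ consists of the vertices at estimated distance at most $4\delta$ from $S$.

Declare a root active if there are beacons $S_0,S_1,S_2$ with three properties.
The root has estimated distance at most $\delta$ from $S_0$. The mutual
estimated distances are within $\delta$ of $1$. Each of the three clusters has
at least $4m$ check vertices. Use the first such triple. Then (ii) holds, and
(iii) follows from Poisson concentration. For (i), note that every $x\in D$ is a
vertex of a unit equilateral triangle in $D$. Apply \eqref{eq:rich} at the three
vertices to find tight sets there, and hence suitable beacons.
\end{proof}

Every statistic below is bounded by a fixed power of $n+N$. We may therefore
modify it on events of negligible probability. In the analysis we assume the
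conclusions of Lemma~\ref{lem:coarse} and force the two membership statements in
(ii) to hold surely. We also extend the labels to $[0,\infty)$ in the classes
that serve as landmarks below. Then the first $m$ members of cluster $a$ in such
a class always exist. Given $\mathcal G$, they are independent with a common law
$\pi_a$ on $B(b_a,5\delta)$. By (iii), the added vertices are used only with
negligible probability.

\subsection{Nearly unbiased positions}

Fix an active root. Let $e_0=(0,0)$, $e_1=(1,0)$, and $e_2=(1/2,\sqrt3/2)$.
Choose Euclidean coordinates in which $\pi_0$ has mean $e_0$, the mean of
$\pi_1$ lies on the positive first axis, and the mean of $\pi_2$ lies above that
axis. Then $\pi_a$ is supported within $C\delta$ of $e_a$.

A \emph{pattern} $\mathsf H$ is a finite simple graph with one marked vertex $o$
and a color $a(i)\in\{0,1,2\}$ for each other vertex $i$. Put
\[
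 t_{\mathsf H}(y)=\int\prod_{\{i,j\}\in E(\mathsf H)}k(y_i,y_j)
 \prod_{i\ne o}\pi_{a(i)}(\dd y_i),\qquad y_o=y.
\]

\begin{lemma}
\label{lem:patterns}
For each $J_2$ there are finitely many patterns and vectors
$c_{\mathsf H}\in\R^2$, depending only on $J_2$, such that
$\sum c_{\mathsf H}t_{\mathsf H}(y)=y+O(\delta^{J_2})$ for $|y|\le C\delta$.
\end{lemma}

\begin{proof}
The linear span $\mathcal T$ of the $t_{\mathsf H}$ contains the constants. It
is closed under products, by gluing marked vertices. It is also closed under
integration against $\pi_a$, by coloring the marked vertex and adding an
isolated one.

For $y$ near $e_a$, Taylor expansion writes an element of $\mathcal T$ as a
series in $y-e_a$ and the moments $m_{b,\alpha}=\int(z-e_b)^\alpha\pi_b(\dd z)$.
Its coefficients do not depend on the $\pi_b$. Give the coordinates of $y-e_a$
weight $1$ and $m_{b,\alpha}$ weight $|\alpha|$. Keeping the terms of weight
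below $J_2$ leaves an error $O(\delta^{J_2})$. Call a homogeneous polynomial
\emph{attainable} if it agrees with an element of $\mathcal T$ up to terms of
higher weight. Products of attainable polynomials are attainable, and so are
linear combinations of equal weight.

Let $\bar m_a=\int(z-e_a)\pi_a(\dd z)$. For $a\ne b$, up to terms of weight two,
\begin{align*}
 \iint k\dd\pi_a\dd\pi_b&=e^{-1}\{1-2(e_a-e_b)\cdot(\bar m_a-\bar m_b)\},\\
 \int k(y,z)\pi_b(\dd z)&=e^{-1}\{1-2(e_a-e_b)\cdot(y-e_a-\bar m_b)\}.
\end{align*}
In our coordinates $\bar m_0=0$ and $\bar m_1$ is parallel to $e_1$. The first
line determines the three remaining coordinates of the $\bar m_a$, so these are
attainable. The second line, for the two values $b\ne a$, then shows that
$y-e_a$ is attainable. Taking products and integrating shows that every
$m_{a,\alpha}$ is attainable. Hence every homogeneous polynomial is attainable.
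Start from an element of $\mathcal T^2$ with leading term $y$, and cancel its
terms of weights $2,\ldots,J_2-1$ in turn.
\end{proof}

Use one new landmark class for each unmarked vertex of each pattern. For
$1\le i\le m$, the $i$th \emph{gadget} takes from each of these classes the
$i$th member of the cluster of the required color. For a vertex at $y$, let
$U_i(y)$ be the sum of the $c_{\mathsf H}$ over the patterns whose edges are all
present when $y$ plays the marked vertex. The $U_i(y)$ are bounded, independent
in $i$, and have mean $\sum c_{\mathsf H}t_{\mathsf H}(y)$. Given the positions
and internal edges of the gadget, the mean of $U_i(y)$ is $C$-Lipschitz in $y$.
For the root $x$ and a further vertex $y$ in cluster $0$, put
\[
 \widehat z(y)=\frac1m\sum_{i=1}^m\{U_i(y)-U_i(x)\}.
\]
Lemma~\ref{lem:patterns} and Hoeffding's inequality give
\begin{equation}
 \EE\widehat z(y)=y-x+O(\delta^{J_2}),\qquad
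 |\widehat z(y)-(y-x)|\le m^{-1/2}\log n.
 \label{eq:position}
\end{equation}
The second bound holds with overwhelming probability once $J_2$ is large.

\subsection{Estimating the local functionals}
\label{subsec:plug}

For a smooth function $g$ and independent estimates
$\widehat t_0,\ldots,\widehat t_{J_3-1}$ with common mean $t$, put
\begin{equation}
 \mathsf Tg=\sum_{i<J_3}\frac1{i!}\nabla^ig(\widehat t_0)
 [\widehat t_1-\widehat t_0,\ldots,\widehat t_i-\widehat t_0].
 \label{eq:taylor}
\end{equation}
This is the estimator of \cite{KoltchinskiiLi}. Its mean given $\widehat t_0$ is
the Taylor polynomial of $g$ at $\widehat t_0$, evaluated at $t$. Its bias is
therefore the mean of a Taylor remainder of order $J_3$.

Each of the masses $\lambda_{j\ell}(x)$ and $\lambda^{(a)}(x)$ has the form
$L=\int g(y-x)\lambda(\dd y)$ with $g$ radial. Apply \eqref{eq:taylor} to $g$,
using copies of $\widehat z(y)$ built from separate landmark classes. Sum over
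the members $y$ of cluster $0$ in a new class, called the targets, to obtain
$\widehat L$. Next take $J_3$ copies of $\widehat L$, built from separate
classes, and apply \eqref{eq:taylor} to $\psi(\log(\cdot/h))$ or to
$f(\cdot/d)$. For an active root $v$ this gives an estimate $\widehat\xi_v$ of
$\xi(x_v)$. After multiplying over $a$, it also gives an estimate $\widehat w_v$
of $w(x_v)$. Different factors use separate classes. Put
\[
 \widehat I=\sum_{v\text{ active}}\widehat w_v\widehat\xi_v.
\]
This statistic is linear in $\psi$, and it does not use $n$, $c$, or $K$.

\begin{lemma}
\label{lem:plug}
If $J_2$ and $J_3$ are large, then
$\EE[(\widehat I-I)^2\one_{\mathcal A_d}]\le Cn^{\rho+C\eta}$.
\end{lemma}

\begin{proof}
\emph{One root.} The kernel $g$ has length scale $\varsigma=\ell$ or
$\varsigma=\delta$. Where $1-t^2\ge(\log n)^{-2}$, the derivatives of
$\log\chi(t)$ are bounded by powers of $\log n$. Elsewhere $\chi$ and its
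derivatives are negligible. Thus, up to a negligible term,
\begin{equation}
 |\nabla^ig(z')|\le n^{o(1)}\varsigma^{-i}g(z)
 \qquad\text{if }|z-z'|\le Cm^{-1/2}\log n.
 \label{eq:log-smooth}
\end{equation}
We have $m^{-1/2}/\ell\asymp d^{-\eta}$ and $m^{-1/2}/\delta\le d^{-1/2+2\eta}$.
Combine \eqref{eq:position} and \eqref{eq:log-smooth} with Bernstein's
inequality for the Poisson sum. With overwhelming probability,
\begin{equation}
 |\widehat L-L|\le n^{o(1)}
 \begin{cases}
 d^{-\eta/2}(L+h),&L=\lambda_{j\ell}(x),\\
 d^{-1/2+2\eta}(L+d),&L=\lambda^{(a)}(x).
 \end{cases}
 \label{eq:mass-error}
\end{equation}
By \eqref{eq:admissible}, and since $f'$ is supported in $[1,2]$, it follows that
\begin{equation}
 |\widehat\xi_v|\le Ce(x_v),\qquad
 |\widehat w_v-w(x_v)|\le d^{-1/2+3\eta}\one\{\lambda^{(1)}(x_v)\ge d/2\}.
 \label{eq:one-root}
\end{equation}
In both uses of \eqref{eq:taylor}, the remainder is $O(d^{-J_3\eta/3})$. We may
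therefore choose $J_2$ and $J_3$ so that, given $\mathcal G$, both
$\widehat\xi_v$ and $\widehat w_v$ have bias at most $n^{-10}$. Targets farther
than $(J+2)\ell$ from $x_v$ affect $\widehat\xi_v$ only with negligible
probability, and we omit them from it in the analysis.

\emph{Shared landmarks.} Let $\mathcal H$ be generated by $\mathcal G$ and the
landmark classes, with their positions, labels, mutual edges, and edges to the
beacon class. We claim that
\begin{equation}
 \Var\bigl(\EE[\widehat\xi_v\mid\mathcal H]\bigm|\mathcal G\bigr)
 \le n^{o(1)}m^{-1}e(x_v)^2.
 \label{eq:landmark-variance}
\end{equation}
The conditional expectation is a function of $O(m)$ independent gadgets. Let
$\widehat\xi^-$ be obtained by dropping one gadget from the corresponding
average $\widehat z$. Regard $\widehat\xi_v$ as a function of the vectors
$\widehat z(y)$ in that copy. By \eqref{eq:admissible}, \eqref{eq:log-smooth},
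and \eqref{eq:mass-error}, its partial derivatives of order $i\le2$ have
absolute sum at most $n^{o(1)}\ell^{-i}e(x_v)$. Hence
\[
 \widehat\xi_v-\widehat\xi^-
 =\frac1m\sum_y\nabla_y\widehat\xi^-\cdot\{U(y)-U(x_v)\}
 +O\bigl(n^{o(1)}(m\ell)^{-2}e(x_v)\bigr).
\]
Average over the edges that join this gadget to the root and the targets. They
do not enter $\nabla_y\widehat\xi^-$, and the mean of $U(y)-U(x_v)$ is $O(\ell)$
by the Lipschitz property. Since $m\ell^2\ge1$, we get
$|\EE[\widehat\xi_v-\widehat\xi^-\mid\mathcal H]|\le n^{o(1)}m^{-1}e(x_v)$ with
overwhelming probability. The Efron--Stein inequality gives
\eqref{eq:landmark-variance}.

\emph{The sum over roots.} With $w$ and $\xi$ evaluated at $x_v$, write
\[
 \widehat w_v\widehat\xi_v-w\xi
 =(\widehat w_v-w)\widehat\xi_v
 +w\{\EE[\widehat\xi_v\mid\mathcal H]-\xi\}
 +w\{\widehat\xi_v-\EE[\widehat\xi_v\mid\mathcal H]\}.
\]
Given $\mathcal G$, the first two terms have means $O(n^{-10})$. By
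\eqref{eq:one-root} and \eqref{eq:landmark-variance}, their standard deviations
are at most $Cd^{-1/2+3\eta}\mathcal E(x_v)$, up to negligible terms. They are
independent for roots more than $4$ apart, which use disjoint sets of landmarks
and targets. Given $\mathcal H$, the third term is centered and has size
$O(\mathcal E(x_v))$. It is independent for roots more than $2(J+2)\ell$ apart,
which use disjoint sets of targets.

For $t\ge\ell$, Mecke's formula and \eqref{eq:envelope} give
\[
 \EE\Bigl[\sum_{v,v'}\mathcal E(x_v)\mathcal E(x_{v'})
 \one\{|x_v-x_{v'}|\le t\}\Bigm|\mu\Bigr]
 \le Ch(t/\ell)^2\int\mathcal E\dd\lambda.
\]
Use $t=4$ for the first two terms and $t=2(J+2)\ell$ for the third, and recall
that $\ell^{-2}=d^{1-4\eta}$. Given $\mu$, each of the three sums has second
moment at most $C+Cd^{3\eta}\int\mathcal E\dd\lambda$. Finally, by
Lemma~\ref{lem:coarse}(i), the sum of $w\xi$ over active roots equals its sum
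over all roots. That sum has conditional mean $I$ and variance at most
$C\int\mathcal E\dd\lambda$. Average over $\mu$ using \eqref{eq:envelope}.
\end{proof}

\subsection{Small parameters}

Near $\nu=0$ there may be no vertices of large degree, so we use the clustering
coefficient instead. Let $W$ count the ordered triples of distinct vertices with
$v_1\sim v_2$ and $v_1\sim v_3$. Let $\Delta$ count those that also satisfy
$v_2\sim v_3$. With integrals over $\R^4$, put
\[
 \varrho(\nu)=
 \frac{\iint e^{-|x|^2-|y|^2-|x-y|^2}(|x||y||x-y|)^{-2\nu}\dd x\dd y}
      {\iint e^{-|x|^2-|y|^2}(|x||y||x-y|)^{-2\nu}\dd x\dd y}.
\]
At $\nu=0$, the vectors $x,y,x-y$ are isotropic Gaussian under both weights.
Their mean squared lengths are $\frac23,\frac23,\frac23$ in the numerator and
$1,1,2$ in the denominator. Hence $\varrho'(0)/\varrho(0)=\log(27/4)>0$. Take
$0<\nu_2\le\min\{\bar\nu,1/20\}$ with $\varrho'>0$ on $[0,\nu_2]$, and set
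\[
 \widehat\nu_0=\varrho^{-1}\Bigl(\Pi_{[\varrho(0),\varrho(\nu_2)]}
 \frac\Delta{W\vee1}\Bigr).
\]

\begin{lemma}
\label{lem:small}
For $0\le\nu\le\nu_2$, we have $\EE|\widehat\nu_0-\nu|^2\le Cn^{-1+C_1\nu_2}$,
where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
All constants in exponents in this proof are absolute. By Mecke's formula, the
variances of $W$ and $\Delta$ given $\mu$ are bounded by integrals of connected
products of $k$ over three, four, or five points. By H\"older's inequality and
Proposition~\ref{prop:gmc}(i), their means are at most $Cn^{1+C\nu}$. Summing
over squares of side comparable to $r$ gives $\EE[W\mid\mu]\ge C^{-1}nM^3$. The
negative moments of $M$ and Chebyshev's inequality then give
$\PP(W<n^{1-\nu_2})\le Cn^{-1+C\nu_2}$.

It remains to prove $\EE V^2\le Cn^{1+C\nu_2}$, where
\[
 V=\EE[\Delta-\varrho(\nu)W\mid\mu]=n^3\int\mathsf k\dd\mu^{\otimes3},\qquad
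 \mathsf k(x)=k(x_1,x_2)k(x_1,x_3)\{k(x_2,x_3)-\varrho(\nu)\}.
\]
Put $r'=r\log n$. At negligible cost, restrict to $|x_i-x_1|\le r'$. Write
$V=\sum_QV_Q$ according to the square of side $r'$ that contains $x_1$. Sixth
moments give $\norm{V_Q}_2\le n^{C\nu+o(1)}$. We may therefore discard the
$O(n^{1/2})$ squares within $r'$ of $\partial D$. For two remaining squares at
distance $s\ge4r'$,
\[
 \EE V_QV_{Q'}=n^6\iint\mathsf k(x)\mathsf k(y)
 \prod_{i<j}\bigl(|x_i-x_j||y_i-y_j|\bigr)^{-2\nu}\Theta(x,y)\dd x\dd y,
\]
where $\Theta$ is smooth with second derivatives $O(s^{-2-18\nu})$.

Put $x^0=(x_1,x_1,x_1)$ and $y^0=(y_1,y_1,y_1)$. By the definition of $\varrho$,
we may replace $\Theta(x,y)$, at negligible cost, by
\[
 \Theta(x,y)-\Theta(x^0,y)-\Theta(x,y^0)+\Theta(x^0,y^0)=O(r'^2s^{-2-18\nu}).
\]
Hence $|\EE V_QV_{Q'}|\le n^{C\nu+o(1)}(r'/s)^2$. Summation over pairs proves
the claim.
\end{proof}

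\subsection{Final proof of Theorem~\ref{thm:main}(i)}

Choose $\nu_2$ with $C_1\nu_2\le\epsilon$. For an integer $q$ with $q+1<2/\nu$,
Proposition~\ref{prop:gmc}(i) gives $\EE\sum_vd_v^q\le Cn^{1+\nu q(q+1)/2}$.
Choose $q$ large and then $\nu_1<\nu_2$ small, so that
\begin{equation}
 \PP(\max_vd_v>n^{\nu_2/40})\le C/n,\qquad0\le\nu\le\nu_1.
 \label{eq:no-large-degree}
\end{equation}
For every $\nu\le\bar\nu$, the event $n^{1/2}\le N\le n^3$ has probability at
least $1-C/n$.

Define $\widehat{\mathcal C}_d$ by using $\widehat I_j$ in \eqref{eq:contrast}.
Let $\widehat\nu_1$ be the smallest minimizer over $[\nu_1,\bar\nu]$ of
$\max_d\widehat{\mathcal C}_d$, where $d$ runs over the powers of two in
$[N^{\nu_1/20},N^2]$. For $\nu\ge\nu_1$, put
\[
 \mathcal D=\sum_d\sum_{j=1}^{J+1}\one_{\mathcal A_d}
 \sup_{0\le\theta\le4}|\widehat I_j(\theta)-\bar I_j(\theta)|,
\]
where now $d$ runs over the $O(\log n)$ powers of two in $[n^{\nu_1/40},n^6]$.
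Lemmas~\ref{lem:fluctuation} and \ref{lem:plug} apply both to $I_j(\theta)$ and
to its derivative. Since $\sup g^2\le C\int_0^4(g^2+g'^2)$, they give
$\EE\mathcal D^2\le Cn^{\rho+C\eta}$.

Outside an event of probability $C/n$, every $\mathcal A_d$ holds,
Lemma~\ref{lem:contrast} applies for every $d$, and Lemma~\ref{lem:signal}
holds. For the level $d$ of Lemma~\ref{lem:signal},
\[
 C^{-1}\omega|\widehat\nu_1-\nu|\Sigma_d
 \le\bar{\mathcal C}_d(\widehat\nu_1)+C
 \le\max_{d'}\widehat{\mathcal C}_{d'}(\nu)+C(1+\mathcal D)
 \le C(1+\mathcal D).
\]
Hence $\EE|\widehat\nu_1-\nu|^2\le Cn^{-\rho+C\eta}$ on $[\nu_1,\bar\nu]$.
Choose $\eta$ with $C\eta\le\epsilon$.

Finally, put $\widehat\nu=\widehat\nu_0$ if every degree is at most
$N^{\nu_2/20}$, and $\widehat\nu=\widehat\nu_1$ otherwise. For $\nu\le\nu_1$
this rule selects $\widehat\nu_0$ with probability at least $1-C/n$, by
\eqref{eq:no-large-degree}. For $\nu\ge\nu_2$ it selects $\widehat\nu_1$ with
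the same probability, by Lemma~\ref{lem:signal}. Between $\nu_1$ and $\nu_2$
both estimators satisfy the required bound. This proves \eqref{eq:main-upper}.

\section{Total variation between graph laws}
\label{sec:lower}

We show that a change of $\nu$ at scales that the graph cannot resolve is
imitated by a small shift of the field at coarser scales.

\subsection{Gaussian interpolation}

Let $0\le H\le1$ be a graph function that vanishes when $N>n^2$, and put
$F(\mu)=\EE[H(G)\mid\mu]$. Write $G\oplus x$ for the graph with an added vertex
at $x$ and independent new edges. Differentiating the Poisson series shows that
the first two derivatives of $F$ with respect to the measure are
\begin{align*}
 F'_\mu(x)&=n\,\EE[H(G\oplus x)-H(G)\mid\mu],\\
 F''_\mu(x,y)&=n^2\,\EE[H(G\oplus x\oplus y)-H(G\oplus x)-H(G\oplus y)+H(G)\mid\mu].
\end{align*}
With $\pi=\PP(N\le n^2\mid\mu)$, we have
\begin{equation}
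 |F'_\mu|\le n\pi,\qquad|F''_\mu|\le2n^2\pi,\qquad(nM)^i\pi\le(n^2+i)^i.
 \label{eq:crude}
\end{equation}
For a continuous covariance $\mathsf C$, define the linear functional
\[
 \mathcal L(\mathsf C)=\frac12\EE\iint\mathsf C(x,y)F''_\mu(x,y)\mu(\dd x)\mu(\dd y).
\]
Suppose the Gaussian exponent of $\mu$ has an independent summand $\sqrt t\,W$,
where $W$ is continuous with covariance $\mathsf C$. Gaussian integration by
parts gives
\begin{equation}
 \frac{\dd}{\dd t}\EE F(\mu)=\frac12\EE\int F'_\mu Y\dd\mu=\mathcal L(\mathsf C),
 \qquad Y(x)=\frac{W(x)}{\sqrt t}-\mathsf C(x,x).
 \label{eq:interpolation}
\end{equation}
This is the identity behind \cite[Lemmas~5.1--5.2]{Cai}.

Very small scales have little effect. Take $p$ from \eqref{eq:rough-estimator},
and put $\alpha_0=p(2-\bar\nu-\bar\nu p)>0$ and $u_0=n^{-5/\alpha_0}$.

\begin{lemma}
\label{lem:tiny}
Suppose $\EE\mu(Q)^{1+p}\le Cu^{2+\alpha_0}$ for all squares of side $u\le1$.
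Then $|\mathcal L(K_{\tau,u_0})|\le1/n$ for $0<\tau<u_0$.
\end{lemma}

\begin{proof}
Sum over a grid of side $u$. By \eqref{eq:crude},
\[
 |\mathcal L(\Phi(\cdot/u))|\le Cn^2\,\EE\Bigl[\pi\sum_Q\mu(Q)^2\Bigr]
 \le Cn^2\,\EE\Bigl[\pi M^{1-p}\sum_Q\mu(Q)^{1+p}\Bigr]\le Cn^3u^{\alpha_0}.
\]
Integrate against $\dd u/u$.
\end{proof}

By Proposition~\ref{prop:gmc}(i)--(ii), the hypothesis holds whenever the
exponent of $\mu$ has covariance at most $2\bar\nu K_*+C$.

\subsection{The resolution of one vertex}

\begin{lemma}
\label{lem:analytic}
The function $F'_\mu$ extends to an entire function on $\mathbb C^2$. For
$x,y\in\R^2$ with $|y|\le r$,
\[
 |F'_\mu(x+iy)|\le n+n\exp\Bigl\{\frac{6|y|^2}{r^2}\,
 n\int e^{-|x-x'|^2/(2r^2)}\mu(\dd x')\Bigr\}.
\]
\end{lemma}

\begin{proof}
Condition on the graph and its positions $x_j$, and put $p_j=k(x,x_j)$. The mean
of $H(G\oplus x)$ has the form
\[
 \sum_{a\in\{0,1\}^N}H_a\prod_jp_j^{a_j}(1-p_j)^{1-a_j},\qquad0\le H_a\le1.
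\]
This is entire in $x$ and bounded by $\prod_j(|p_j|+|1-p_j|)$.

Take $r=1$ and $x_j=0$. At $x+iy$ we have $p_j=p_0e^{|y|^2}e^{-2ix\cdot y}$,
where $p_0=e^{-|x|^2}$. Moreover,
\[
 |1-p_0e^{-2ix\cdot y}|\le\sqrt{(1-p_0)^2+4p_0|x|^2|y|^2}
 \le1-p_0+2|y|^2e^{-|x|^2/2},
\]
since $t/(e^t-1)\le e^{-t/2}$. Together with $e^{|y|^2}-1\le2|y|^2$, this gives
\[
 |p_j|+|1-p_j|\le1+6|y|^2e^{-|x|^2/2}.
\]
Take the Poisson expectation of the product.
\end{proof}

\subsection{The contribution of one scale}

Assume \eqref{eq:smooth}. Fix a small $\eta>0$, and let
$\nu\in[\underline\nu,\bar\nu]$, $u_0\le u\le s_0$, and $z\in[0,1]^2$. Consider
the grid of squares $Q$ of side $u$ with centers $x_Q\in u(z+\Z^2)$. Put
\[
 \phi_Q(x)=\phi((x-x_Q)/u),\qquad\mathsf C_{u,z}=\sum_Q\phi_Q\otimes\phi_Q.
\]
Each $\phi_Q$ is supported in $Q$, and
\begin{equation}
 \int_{[0,1]^2}\mathsf C_{u,z}(x,y)\dd z=\Phi((x-y)/u).
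 \label{eq:average-grid}
\end{equation}

\begin{lemma}
\label{lem:one-scale}
$|\mathcal L(\mathsf C_{u,z})|\le Cn^{\rho/2+C\eta}$.
\end{lemma}

\begin{proof}
\emph{Independent Gaussian coordinates.} Put $b=\lceil n^\eta\rceil$. Group the
grid into nested grids of sides $u,ub,ub^2,\ldots$, stopping at the first side
that is at least $1$. There are boundedly many levels. We keep only the squares
that meet $D$.

Fix an integer $J\ge40/\eta$ and a nonzero smooth $\vartheta\ge0$ supported in
$(-1/2,1/2)^2$. On a square $Q$ of side $\sigma$, write
$\widehat x=(x-x_Q)/\sigma$. Let $(\psi_i)$ list the following functions: first
$\phi_Q$ and $\phi_Q^2$ for the squares of side $u$, and then
$\psi_{Q,\alpha}=\vartheta(\widehat x)\widehat x^\alpha$, $|\alpha|\le J$, for
all squares of side at most $r$. These functions have bounded $H^1(\R^2)$ norms.
They form boundedly many families, each with disjoint supports. Hence
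\[
 \sum_i\langle g,\psi_i\rangle^2\le C\norm g_{H^{-1}}^2.
\]
By Lemma~\ref{lem:decomposition}, $\gamma^2K-t\sum_i\psi_i\otimes\psi_i$ is a
covariance for some constant $t>0$. We may thus write
\[
 \mu=e^V\bar\mu,\qquad V=\sqrt t\sum_i\xi_i\psi_i.
\]
Here the $\xi_i$ are standard normal and independent of each other and of
$\bar\mu$, and $\EE\bar\mu\le\dd x$. By \eqref{eq:interpolation},
\[
 \mathcal L(\mathsf C_{u,z})=\frac12\EE\int F'_\mu Y\dd\mu,\qquad
 Y=\sum_Q(t^{-1/2}\xi_Q\phi_Q-\phi_Q^2),
\]
where $\xi_Q$ is the coefficient of $\phi_Q$.

Put $\Xi=1+\max_i|\xi_i|$. Then $\norm V_\infty+\norm Y_\infty\le C\Xi$, and
$\EE e^{C\Xi}=n^{o(1)}$. The event $\Xi\le C\sqrt{\log n}$ has probability at
least $1/2$ and is independent of $\bar\mu$. When estimating a nonnegative
function of $\bar\mu$ alone, we may therefore assume $e^{\norm V_\infty}=n^{o(1)}$
at the cost of a factor $2$.

\emph{A partition determined by $\bar\mu$.} By compactness, there is $L_0$ with
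the following property. Divide $[-1/2,1/2]^2$ into $L_0^2$ equal subsquares.
Then every polynomial $P$ of degree at most $J$ with unit coefficient vector
satisfies $\vartheta P^2\ge C^{-1}$ on one of them. Call a square $Q$ of side
$\sigma$
\begin{itemize}[itemsep=1pt]
\item \emph{light} if $n\bar\mu(Q)\le1$, or if $\sigma\le r$ and
$Q\not\subset\overline D$;
\item \emph{unresolved} if
$\sigma^2\{1+n\bar\mu(B(x_Q,r\log n))\}\le r^2n^{-2\eta}$;
\item \emph{regular} if each of its $L_0^2$ subsquares has $\bar\mu$-mass at
least $n^{-5\eta}\bar\mu(Q)$.
\end{itemize}
Start at the top level. Subdivide each square until it is light, or has side
$u$, or is both unresolved and regular. Call the resulting squares
\emph{leaves}, and let $\mathsf N$ be their number.

Let $\mathcal B$ be the event that $\bar\mu(D)\le n^6$ and that every square has
at most $C_2$ irregular children of side at most $r$ inside $\overline D$. By
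Lemma~\ref{lem:regular}, outside an event of negligible probability, such a
child $Q$ of side $\sigma$ satisfies $\mu^\sigma(Q)>n^{3\eta}\sigma^2$. That
event has probability at most $n^{-3\eta}$. The $b^2$ children split into four
families, within each of which these events are independent. The probability
that $4j$ of the events occur is thus at most $4(b^2n^{-3\eta})^j$. For a large
constant $C_2$, we get $\PP(\mathcal B^c)\le Cn^{-5}$. By \eqref{eq:crude}, the
event $\mathcal B^c$ contributes $O(1)$ to $\mathcal L(\mathsf C_{u,z})$.

Let $\mathsf N_0$ count the squares that are neither light nor unresolved.
Consider first a level with $rn^{-\eta}/2\le\sigma\le1$. The $\kappa$th moment
and \eqref{eq:exponents} bound its expected contribution by
\[
 n^{\kappa+o(1)}\sigma^{\zeta(\kappa)-2}\le n^{\rho+C\eta}.
\]
At a level with $\sigma<rn^{-\eta}/2$, a counted square satisfies
$n\mu(Q)\ge n^{-\eta}$ and $n\mu(B(x_Q,r\log n))\ge n^{-3\eta}r^2/\sigma^2$.
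Lemma~\ref{lem:count} gives the same bound there. Thus
$\EE\mathsf N_0\le Cn^{\rho+C\eta}$.

A subdivided square that is not counted by $\mathsf N_0$ is irregular, has side
at most $r$, and lies in $\overline D$. It descends from a counted square
through a chain of such squares. The number of levels is bounded, so on
$\mathcal B$ there are at most $C\mathsf N_0$ subdivided squares. Therefore
\begin{equation}
 \EE[\mathsf N\one_{\mathcal B}]\le4+Cb^2\,\EE\mathsf N_0\le Cn^{\rho+C\eta}.
 \label{eq:leaves}
\end{equation}
From now on we condition on $\bar\mu$ in $\mathcal B$.

\emph{Light leaves.} Let $U$ be their union. Mecke's formula and the
Cauchy--Schwarz inequality give
\[
 \Bigl|\int_UF'_\mu Y\dd\mu\Bigr|
 =\Bigl|\EE\Bigl[H(G)\Bigl(\sum_{x_v\in U}Y(x_v)-n\int_UY\dd\mu\Bigr)
 \Bigm|\bar\mu,\xi\Bigr]\Bigr|
 \le\norm Y_\infty\sqrt{n\mu(U)}.
\]
The quantity $n\bar\mu(U)$ is at most $\mathsf N$ plus $n$ times the mass of a
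boundary strip of width $2r$. The latter has mean $O(n^{1/2})$. By
\eqref{eq:leaves}, light leaves contribute at most $Cn^{\rho/2+C\eta}$.

\emph{Matching moments on the other leaves.} On each remaining leaf $Q$ we
replace $Y$ by a combination $Y_Q=\sum_{i\in\mathcal I_Q}h_i\psi_i$ of boundedly
many functions attached to $Q$. If $Q$ has side $u$, then
$Y=t^{-1/2}\xi_Q\phi_Q-\phi_Q^2$ on $Q$ already has this form. Otherwise $Q$ is
unresolved and regular. We then use the $\psi_{Q,\alpha}$ with coefficients
\[
 h=\mathsf G^{-1}v,\qquad
 \mathsf G_{\alpha\alpha'}=\int_Q\widehat x^{\alpha+\alpha'}\vartheta(\widehat x)\dd\mu,
 \qquad v_\alpha=\int_Q\widehat x^\alpha Y\dd\mu.
\]
Regularity gives $\mathsf G\succeq C^{-1}n^{-5\eta}e^{-C\Xi}\bar\mu(Q)\,\mathrm{Id}$.
The entries of $\mathsf G$ and $v$, and their derivatives in the
$\xi_{Q,\alpha}$, are at most $Ce^{C\Xi}\bar\mu(Q)$. In both cases, therefore,
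\begin{equation}
 |h_i|+|\partial h_i/\partial\xi_i|\le Cn^{10\eta}e^{C\Xi},\qquad i\in\mathcal I_Q.
 \label{eq:shift}
\end{equation}

In the second case, $(Y-Y_Q)\mu$ annihilates the polynomials of degree at most
$J$ on $Q$. Suppose $e^{C\Xi}\le n^\eta$, which holds with overwhelming
probability. Since $Q$ is unresolved and $\bar\mu(D)\le n^6$,
Lemma~\ref{lem:analytic} gives $|F'_\mu|\le Cn$ on the complex polydisc of
radius $\sigma n^{\eta/2}$ about $x_Q$. By Cauchy's estimates, $F'_\mu$ differs
on $Q$ from its Taylor polynomial of degree $J$ by at most
$Cn^{1-J\eta/2}\le Cn^{-19}$. Replacing $Y$ by $Y_Q$ on all these leaves thus
changes the expectation by $O(1)$. The exceptional event is controlled by
\eqref{eq:crude} and \eqref{eq:shift}.

\emph{Integration by parts.} We have
$\int F'_\mu\psi_i\dd\mu=t^{-1/2}\partial F(\mu)/\partial\xi_i$. Hence, given
$\bar\mu$,
\[
 \EE\sum_Q\int F'_\mu Y_Q\dd\mu=t^{-1/2}\,\EE\Bigl[F(\mu)\sum_QT_Q\Bigr],\qquad
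 T_Q=\sum_{i\in\mathcal I_Q}\Bigl(\xi_ih_i-\frac{\partial h_i}{\partial\xi_i}\Bigr).
\]
The variable $T_Q$ has mean zero when $(\xi_i)_{i\in\mathcal I_Q}$ is integrated
out. For another leaf $Q'$, the variable $T_{Q'}$ does not depend on these
coordinates, because their functions vanish on $Q'$. The $T_Q$ are therefore
orthogonal. Since $0\le F\le1$, the bound \eqref{eq:shift} shows that the last
expectation is at most $n^{10\eta+o(1)}\sqrt{\mathsf N}$ in absolute value. Now
apply \eqref{eq:leaves}.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm:main}(ii)}

By \eqref{eq:average-grid} and Lemma~\ref{lem:one-scale},
\[
 |\mathcal L(K_{u_0,s_0})|\le Cn^{\rho/2+C\eta}\log n.
\]
For $K_Z$, use \eqref{eq:interpolation} with $Y=Z/\gamma-K_Z(x,x)$. By
Lemma~\ref{lem:decomposition}, the Cameron--Martin space of $X_{0,s_0}$ contains
$H^1(\R^2)$ continuously. Condition on $Z$ and integrate by parts in
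$X_{0,s_0}$, in the direction of an extension of $Y$. This gives
$|\mathcal L(K_Z)|\le C\,\EE\norm Y_{H^1(D)}\le C$.

Apply \eqref{eq:interpolation} to the cutoff measure $\Lambda_\tau\dd x$, with
$t=\gamma^2$ and $W=X_\tau$, and integrate from $2\nu$ to $2\nu'$. Split the
covariance as $(K_Z+K_{u_0,s_0})+K_{\tau,u_0}$, and bound the second part by
Lemma~\ref{lem:tiny}. Both $F$ and the double integral defining
$\mathcal L(K_Z+K_{u_0,s_0})$ are bounded, weakly continuous functions of the
measure. We may therefore let $\tau\downarrow0$. Since $\rho$ is decreasing, a
small choice of $\eta$ gives
\[
 |\EE_{\nu',n}H-\EE_{\nu,n}H|\le C(\nu'-\nu)n^{\rho(\nu)/2+\epsilon}.
\]
Under either law, $\PP(N>n^2)\le1/n$. This proves \eqref{eq:main-tv}.

Take $\nu'=\bar\nu$ and $\nu=\bar\nu-n^{-\rho(\bar\nu)/2-2\epsilon}$. The total
variation distance then tends to zero. By Le Cam's two-point bound, every
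estimator has risk at least $C^{-1}n^{-\rho(\bar\nu)-4\epsilon}$ at one of the
two parameters. Together with part (i), this proves \eqref{eq:minimax}.

\section{Continuous covariance remainders}
\label{sec:rough}

\subsection{A negative moment of the degrees}

Let $K\in\mathcal K(B_0)$ and $0\le\nu\le\bar\nu$. Put $t_n=n^{1-\nu p(1-p)/2}$,
so that $t_n\ge n^{7/9}$. Constants in this section depend only on $B_0$, $c$,
and $\bar\nu$.

\begin{lemma}
\label{lem:degree-moment}
For $1\le y\le n^{1/4}$, we have $\PP\{T_p\notin[t_n/y^3,\,t_ny]\}\le C/y$.
\end{lemma}

\begin{proof}
Partition $D$ into equal squares of side comparable to $r$. A vertex added at
$x\in Q$ has a Poisson degree with mean
\[
 a(x)=n\int k(x,x')\mu(\dd x')\ge C^{-1}n\mu(Q).
\]
Given $\mu$, the means of $(1+d_x)^{-p}$ and $(1+d_x)^p$ are at most $a^{-p}$
and $1+a^p$. As in \cite[Section~3.5]{Cai}, it follows that
\[
 \EE T_p\le C\sum_Q\EE(n\mu(Q))^{1-p}\le Ct_n.
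\]
This controls the upper tail.

For the lower tail, let $\bar X(x)$ be the average of $X$ over the square
containing $x$, and put $\Lambda=r^\nu e^{\gamma\bar X}$. The covariances of
$\bar X(x)$ with $X(x')$ and with $\bar X(x')$ both equal
$-\log(|x-x'|\vee r)+O(1)$. By the Cauchy--Schwarz inequality,
\[
 T_p\ge U^2/V,\qquad U=\sum_v\Lambda(x_v)^{-p},\qquad
 V=\sum_v\Lambda(x_v)^{-2p}(1+d_v)^p.
\]
The variable $t_n^{-1}n\int\Lambda^{-p}\dd\mu$ is comparable to the total mass
of the chaos of $X-p\bar X$. That field has covariance at most $K+C$. By
Proposition~\ref{prop:gmc}(i)--(ii), the reciprocal of the mass has bounded
mean. Since $p\le1/3$,
\[
 \EE\Var(U\mid X)=n\,\EE\int\Lambda^{-2p}\dd\mu\le Cnr^{2\nu p(1-2p)}\le Ct_n.
\]
Hence $\PP(U<t_n/y)\le C/y+Cy^2/t_n\le C/y$.

It remains to show that $\EE V\le Ct_n$. Let $\Lambda_Q$ be the value of
$\Lambda$ on $Q$. The weight $\Lambda_Q^{-2p}$ has mean of order
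$r^{-2\nu p(2p+1)}$. Tilting by this weight multiplies $\mu(\dd x)$ by a factor
of order $(|x-x_Q|\vee r)^{4\nu p}$. H\"older's inequality and
Proposition~\ref{prop:gmc}(i) then give
\begin{align*}
 \EE[\Lambda_Q^{-2p}\mu(Q)\mu(Q')^p]
 &\le C\Bigl(1+\frac{\dist(Q,Q')}r\Bigr)^C
 r^{-2\nu p(2p+1)+4\nu p(1+p)+\zeta(1+p)}\\
 &=C\Bigl(1+\frac{\dist(Q,Q')}r\Bigr)^Cr^{2(1+p)+\nu p(1-p)}.
\end{align*}
On $Q$ we have $a^p\le\sum_{Q'}e^{-p\dist(Q,Q')^2/r^2}(n\mu(Q'))^p$. Summation
gives $n\,\EE\int\Lambda^{-2p}a^p\dd\mu\le Ct_n$, and hence $\EE V\le Ct_n$.
Markov's inequality completes the proof.
\end{proof}

\subsection{Final proof of Theorem~\ref{thm:rough}}

We have $\EE N=n$ and $\EE[n/(N+1)]\le\EE M^{-1}\le C$. Hence
$\PP\{N\notin[n/y,ny]\}\le C/y$ for $1\le y\le n^{1/4}$. Together with
Lemma~\ref{lem:degree-moment}, this gives
\[
 \PP\Bigl\{|\widetilde\nu-\nu|>C\frac{\log y}{\log n}\Bigr\}\le\frac Cy,
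 \qquad1\le y\le n^{1/4}.
\]
The error is bounded, so integrating this tail proves \eqref{eq:rough-upper}.

For the lower bound, recall from \cite[Section~5.6]{Cai} that the remainder of
$K_*$ has absolute value below $0.372$. Put $\nu=\bar\nu-a/\log n$ and
\[
 K'=\frac\nu{\bar\nu}K_*+\Bigl(1-\frac\nu{\bar\nu}\Bigr)K_{0,u_0},
\]
with $u_0$ as in Lemma~\ref{lem:tiny}. The remainder of $K_{0,u_0}$ is
$O(\log n)$. Hence $K'\in\mathcal K(1)$ for a small constant $a>0$.

The exponents of the models $(\nu,K_*)$ and $(\bar\nu,K')$ have covariances that
differ by $2(\bar\nu-\nu)K_{0,u_0}$. Cut off both scale integrals at $\tau$,
apply \eqref{eq:interpolation} and Lemma~\ref{lem:tiny}, and let
$\tau\downarrow0$. The two graph laws are within $C/n$ in total variation, while
their parameters differ by $a/\log n$. Le Cam's two-point bound completes the
proof.

\end{document}
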